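# Optimal prediction of the last-passage time of a transient diffusion under an arbitrary bowl-shaped loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glover and Hulley showed that the stopping time closest in $L^1$ to the last-passage time $\gamma$ of a transient diffusion is the hitting time of a constant level. We minimise $E\,\ell(\tau-\gamma)$ for every lower semicontinuous loss $\ell$ that decreases on $(-\infty,0]$ and increases on $[0,\infty)$, and for an arbitrary speed measure. Although $\ell$ need not be convex or continuous, a threshold rule is always optimal. The threshold depends only on the age of the current excursion. For convex losses we characterise it by a single integral equation, and for $\ell=|t|^p$, $p>1$, we find its exact decay rate. We also maximise the probability of stopping within a given window around $\gamma$.

## 1. Introduction

**Known results.** Glover and Hulley [GH] treat $\ell(t)=|t|$ for transient Itô diffusions on $(0,\infty)$ whose speed measure is finite near $0$. The optimal rule is the hitting time of the root of an explicit equation. Ren [R] obtains a constant threshold for $\ell(t)=\lambda t^++(1-\lambda)t^-$. Finite-horizon Brownian problems with linear penalties are solved in [DPS] and [S].

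The strongest result I know for a nonlinear loss is due to Baurdoux and Pedraza [BP]. They take $\ell(t)=|t|^p$, $p>1$, and a spectrally negative Lévy process drifting to infinity. They prove that the optimal threshold is a continuous nonincreasing function of the excursion age, characterised jointly with the value function by a system of integral equations. They also note that their initial reduction to an optimal stopping problem extends to convex losses. The only diffusion in their class is Brownian motion with drift.

**What is new.**

1. Theorem 1 proves the threshold structure for all bowl-shaped losses and all regular diffusions that are transient to the right. It covers $|t|^p$ for every $p>0$, bounded losses and discontinuous losses. Without convexity the running cost need not be monotone, and may not exist. We replace its monotonicity by a coupling of the diffusion conditioned never to return (Lemma 7).
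2. Theorem 3 gives, for convex losses, a single equation for the boundary alone. It reduces to the equation of [GH] when $\ell=|t|$. For $\ell=|t|^p$ the theorem also gives the decay rate $u^{-(p-1)/3}$ with its constant. To my knowledge this rate is new even for Brownian motion with drift.
3. Theorem 4 maximises $P(\gamma-\eta\le\tau\le\gamma+\varepsilon)$ explicitly.

Processes with jumps are not treated here.

## 2. Setting and results

### The diffusion

Let $Y$ be a regular diffusion on an open interval, without killing inside it. Suppose its scale function $\mathfrak s$ tends to $-\infty$ at the left endpoint and to $0$ at the right endpoint. Let $z$ be the target level.

We work with $X=1-\mathfrak s(Y)/\mathfrak s(z)$. This process is in natural scale on $(-\infty,1)$, the target level is $0$, and $X_t\to X_\infty:=1$. If $X$ reaches $1$ in finite time, it stays there. The speed measure $m$ is arbitrary, and is normalised so that the generator is $\frac{d}{dm}\frac{d}{dx}$.

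Let $T_y$ be the hitting time of $y$, and put
$$T=T_0,\qquad \zeta=T_1,\qquad \gamma=\sup\{t\ge0:X_t=0\}\quad(\sup\emptyset=0).$$
We use the following standard facts; see [IM, Chapters 3–5], and [BR] for the first assertion of (D3).

* **(D1)** $P_x(T=\infty)=x^+$. For $x<r\le1$ and $f\ge0$, $E_x\int_0^{T_r}f(X_t)\,dt=\int_{(-\infty,r)}(r-x\vee y)f(y)\,m(dy)$.
* **(D2)** The process killed on leaving $(0,1)$ has a jointly continuous transition density $k_t(x,y)$ with respect to $m$.
* **(D3)** For distinct $x,y<1$ and $t>0$, both $P_x(T_y\le t)$ and $P_x(t<T_y<\infty)$ are positive. Also $P_x(T_y\le t)=o(t)$ as $t\downarrow0$, and $T_y\to0$ $P_x$-a.s. as $y\to x$.

Following [BP], we record the age of the current positive excursion. Given an initial age $u$, put
$$U_t=t-\sup\{s\le t:X_s\le0\}\quad(\text{here }\sup\emptyset=-u),\qquad \xi_t=(U_t,X_t).$$
The states are $(0,x)$ with $x\le0$, and $(u,x)$ with $u\ge0$, $0<x\le1$. The original problem has $u=0$. Stopping times refer to the right-continuous canonical filtration and may be infinite.

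### The loss

A **bowl-shaped loss** is a lower semicontinuous $\ell:\mathbb R\to[0,\infty)$ with $\ell(0)=0$ such that
$$A(t)=\ell(t),\qquad B(t)=\ell(-t)\qquad(t\ge0)$$
are nondecreasing. Both are then left-continuous. Set $\ell(\infty)=A(\infty)=\sup A$.

The loss of stopping at once may have infinite mean, so, as in [GH], we measure the saving relative to it. Define the gain and the cost of $\tau$ by
$$\Gamma_x(\tau)=E_x\big[B(\gamma)-B((\gamma-\tau)^+)\big],$$
$$C_{u,x}(\tau)=E_x\big[A((\tau-\gamma)^+);T<\infty\big]+E_x\big[A(u+\tau)-A(u);T=\infty\big].$$
Call $\tau$ *admissible* if its cost is finite. Put
$$S_{u,x}=\Gamma_x-C_{u,x},\qquad V(u,x)=\sup_{\tau\text{ admissible}}S_{u,x}(\tau)\ge0,\qquad w=V(0,0).$$
Thus $S_{0,x}(\tau)=E_x[\ell(-\gamma)-\ell(\tau-\gamma)]$. Our only hypothesis is the following.

> **(H)** For each $x$ there are $\lambda\in(0,1)$ and $M<\infty$ such that $\Gamma_x(\tau)\le\lambda C_{0,x}(\tau)+M$ for all $\tau$.

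### Results

For $\theta\ge0$ and $0<x\le1$ define
$$F_\theta(u,x)=\sup_\tau\big\{S_{u,x}(\tau\wedge T)+\theta P_x(T\le\tau,\ T<\infty)\big\},$$
where $\tau\wedge T$ is required to be admissible. This is an ordinary stopping problem for $(u+t,X_t)$ absorbed at level $0$. Let $\sigma_\delta=\inf\{t:U_t=\delta\}$.

**Theorem 1.** *Let $\ell$ be bowl-shaped and assume (H). There is a lower semicontinuous $b:[0,\infty)\to[0,1]$ such that, for $x>0$, $V(u,x)=0$ if and only if $x\ge b(u)$. Put*
$$\tau_b=\inf\{t\ge0:X_t>0,\ X_t\ge b(U_t)\}.$$

*(a) If $w>0$, then $\tau_b$ is the smallest optimal stopping time from every state. If $w=0$, then $\tau_b\wedge T$ is optimal from every state.*

*(b) Whatever $B$ is, $b$ is nonincreasing if $A$ is convex, nondecreasing if $A$ is concave, and constant if $A$ is linear.*

*(c) $V=F_w$ for $x>0$. For $\delta>0$ the map*
$$\Psi_\delta(\theta)=\big(S_{0,0}(\sigma_\delta)+E_0F_\theta(\delta,X_{\sigma_\delta})\big)^+$$
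*is a contraction of $[0,\infty)$. Its fixed point $w_\delta$ satisfies $0\le w-w_\delta\le A(\delta)$, and $w_\delta\to w$ as $\delta\downarrow0$.*

The next result shows that (H) is mild, and that it is not needed when the expected loss itself is minimised.

**Proposition 2.**

*(i) (H) holds if $E_0B(\gamma)<\infty$. If $E_0B(\gamma)=\infty$, then $\zeta$, which is $\tau_b$ for $b\equiv1$, minimises $E_x\ell(\tau-\gamma)$. Hence, for every bowl-shaped loss, $\inf_\tau E_x\ell(\tau-\gamma)\in[0,\infty]$ is attained by a rule $\tau_b$ or $\tau_b\wedge T$.*

*(ii) If $\ell$ is convex and $A\not\equiv0$, then (H) holds if and only if $V$ is finite everywhere.*

*(iii) (H) holds if $\ell=|t|^p$, $0<p\le1$, and $m((-\infty,0))<\infty$. This includes the setting of [GH].*

For convex $\ell$ put
$$a(u)=A'(u+),\qquad j(x)=E_x[B'(\gamma-);\gamma>0],\qquad g(u,x)=j(x)-a(u)x^+.$$
Let $\mathcal C$ be the set of right-continuous nonincreasing $c:(0,\infty)\to(0,1]$ with $g(u,c(u))\le0$ for all $u>0$. Set $c(0)=c(0+)$ and
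$$I_c(u,x)=E_{u,x}\int_0^\infty g(\xi_t)\mathbf 1\{X_t<c(U_t)\}\,dt.$$

**Theorem 3.** *Let $\ell$ be convex with $\ell(t)>0$ for $t\neq0$. Assume (H) and that $m$ has no atoms.*

*(a) We have $w>0$ and $b\in\mathcal C$, and $b$ is continuous at every $u>0$ at which $\ell$ is differentiable. For $u>0$, $b(u)\le r(a(u))$, where $r(\alpha)$ is the unique root in $(0,1)$ of*
$$\int_0^r y\,(\alpha y-j(y))\,m(dy)=w,\tag{1}$$
*and $r(\alpha)=1$ if there is no root. In particular, $b<1$ on $(0,\infty)$ if $m((0,1))=\infty$. This holds for every non-explosive diffusion.*

*(b) The function $c=b$ solves*
$$I_c(u,c(u))=0\qquad\text{for all }u>0.\tag{2}$$
*Every solution $c\in\mathcal C$ with $c<1$ on $(0,\infty)$ equals $b$.*

*(c) Let $\ell=|t|^p$ with $p>1$, and suppose $m((0,y))\sim m_0y$ as $y\downarrow0$, where $m_0>0$. Then*
$$b(u)\sim\Big(\frac{3w}{p\,m_0}\Big)^{1/3}u^{-(p-1)/3}\qquad(u\to\infty).$$

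For $\ell=|t|$ we have $g=1-2x^+$, and $b$ is constant. By (D1), equation (2) for a constant $r<1$ reads $\int_{-\infty}^r(1-2y^+)\,m(dy)=0$. This is the equation of [GH]. If it has no root, our theorem gives $b\equiv1$.

For $Y$ a Brownian motion with drift $\mu>0$ and $z=0$, part (c) says that the threshold for $Y$ is asymptotic to $(3w/(4p\mu))^{1/3}u^{-(p-1)/3}$.

**Theorem 4.** *Let $\varepsilon>0$, $\eta\ge0$, $G(y)=P_y(\gamma\le\eta)$ and $Z=X_{\sigma_\varepsilon}$. For every $x\le0$, the number $q=\sup_\tau P_x(\gamma-\eta\le\tau\le\gamma+\varepsilon)$ is the unique solution of*
$$q=E_0\max\{G(Z),\ q(1-Z)\}.\tag{3}$$
*It is attained by $\inf\{t:U_t=\varepsilon,\ G(X_t)\ge q(1-X_t)\}$.*

*If $Y$ is the three-dimensional Bessel process and $\eta=0$, then $q$ is the root of*
$$q=\operatorname{erfc}\big(qz/\sqrt{2\varepsilon}\big),$$
*and the optimal rule is $\inf\{t:U_t=\varepsilon,\ Y_t\ge(1+q)z\}$.*

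So under this criterion each excursion is tested only once, at age exactly $\varepsilon$.

## 3. Proof of Theorem 1

### 3.1 Preliminaries

Since $C_{0,x}\le C_{u,x}+A(u)$, the inequality in (H) holds from every state, with a larger $M$. Hence admissible times have finite gain, and
$$S(\tau)\le M-(1-\lambda)C(\tau).\tag{4}$$
In particular $V$ is finite.

Put $\hat\gamma=\gamma$ on $\{T<\infty\}$ and $\hat\gamma=-u$ otherwise. Then $C(\tau)=E[A((\tau-\hat\gamma)^+)-A((-\hat\gamma)^+)]$. For the path shifted by a stopping time $\sigma$ and started from $\xi_\sigma$, the roles of $\gamma$ and $\hat\gamma$ are played by $(\gamma-\sigma)^+$ and $\hat\gamma-\sigma$.

If $\tau\ge\sigma$, then, given the path up to $\sigma$, $\tau'=\tau-\sigma$ is a stopping time of the shifted path. By the strong Markov property, gain and cost are both additive at $\sigma$. For admissible $\tau$ this gives
$$S(\tau)=S(\sigma)+E[S_{\xi_\sigma}(\tau');\sigma<\infty].\tag{5}$$

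A *mixed rule* is a jointly measurable family of stopping times indexed by an auxiliary variable independent of $X$. By Fubini's theorem, a mixed rule with finite mean cost has mean saving at most $V$.

**Lemma 5.** *From each state there is an a.s. smallest optimal stopping time $\tau_*$.*

*Proof.* Let $e(\tau)=V-S(\tau)\ge0$. Since $S(\sigma\wedge\tau)+S(\sigma\vee\tau)=S(\sigma)+S(\tau)$, we have $e(\sigma\wedge\tau)\le e(\sigma)+e(\tau)$.

Suppose $\tau_n\to\tau$ monotonically and $e(\tau_n)$ is bounded. By (4) the costs are bounded, and by Fatou's lemma $C(\tau)\le\liminf C(\tau_n)$. Also $\Gamma(\tau)\ge\lim\Gamma(\tau_n)$. For increasing sequences this is monotonicity. For decreasing sequences it follows from left-continuity of $B$ and dominated convergence. Hence $e(\tau)\le\liminf e(\tau_n)$.

Now choose $\tau_n$ with $e(\tau_n)\le2^{-n}$. Then $e(\inf_{k\ge n}\tau_k)\le2^{1-n}$, so $\liminf\tau_n$ is optimal. The optimal times are closed under countable infima, so their essential infimum is optimal. ∎

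**Lemma 6.** *For $x\le0$, $V(0,x)=\Gamma_x(T)+w$. For $x>0$, $V=F_w$.*

*Proof.* If $x\le0$, then $T\le\gamma$. Replacing $\tau$ by $\tau\vee T$ leaves the cost unchanged and does not lower the gain. Apply (5) at $T$.

If $x>0$, apply (5) at $\tau\wedge T$ to get $V\le F_w$. For the converse, follow $\tau$ until $T$, and on $\{T\le\tau,\ T<\infty\}$ continue optimally from $(0,0)$. ∎

### 3.2 The coupling

**Lemma 7.** *For all $\theta,u\ge0$, the function $x\mapsto F_\theta(u,x)/x$ is nonincreasing on $(0,1]$. Moreover, for each $(u,y)$ with $y>0$, there is a single mixed rule whose saving from $(u,x)$ is at least $xV(u,y)/y$ for every $x\in(0,y]$.*

*Proof.* **Step 1: the gain as a mixture.** Let $K(t)=E_0[B(t+\gamma)-B(\gamma)]$. For $0<x<1$, the strong Markov property gives $E_x[K(T);T\le n]\le\Gamma_x(n)<\infty$. So $K$ is finite, by (D3). It is also nondecreasing and left-continuous, with $K(0)=0$. Hence $K(t)=\kappa([0,t))$ for a positive measure $\kappa$ on $[0,\infty)$.

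The strong Markov property at $T$ gives
$$\Gamma_x(\tau\wedge T)=E_x[K(T)-K((T-\tau)^+);T<\infty]=\int P_x(t<T\le t+\tau,\ T<\infty)\,\kappa(dt).$$
Adding $\theta P_x(T\le\tau,T<\infty)$ replaces $\kappa$ by $\kappa_\theta=\kappa+\theta\delta_0$.

**Step 2: conditioning.** Let $Q_x=P_x(\,\cdot\mid T=\infty)$, and write $Q_x[\cdot]$ for its expectation. These laws define a continuous strong Markov process on $(0,1]$. Put $\rho(x)=(1-x)/x$. By (D1), every stopping time $\sigma$ satisfies
$$P_x(\sigma<T<\infty)=x\,Q_x[\rho(X_\sigma)].\tag{6}$$
Apply (6) to $\sigma\wedge T_y$ with $0<y<x$. The left side is then $1-x$, so $\rho(X)$ stopped at $T_y$ is a $Q_x$-martingale. Thus $\rho(X)$ is a $Q_x$-local martingale.

Also $C_{u,x}(\tau\wedge T)=xQ_x[A(u+\tau)-A(u)]$. Combining this with Step 1 and (6),
$$\frac{F_\theta(u,x)}x=\sup_\tau\Big\{\int Q_x[\rho(X_t)-\rho(X_{t+\tau})]\,\kappa_\theta(dt)-Q_x[A(u+\tau)-A(u)]\Big\}.\tag{7}$$

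**Step 3: coupling.** Let $x\le y$. Take independent processes $X\sim Q_x$ and $\tilde X\sim Q_y$, and let $\nu$ be their first meeting time. Let $X'$ equal $\tilde X$ before $\nu$ and $X$ afterwards. Then $X'\sim Q_y$ by the strong Markov property, and $X'\ge X$ by continuity.

In the joint filtration,
$$D_t=\rho(X_t)-\rho(X'_t)=\rho(X_{t\wedge\nu})-\rho(\tilde X_{t\wedge\nu})$$
is a nonnegative local martingale, and hence a supermartingale.

Let $\tau$ be a stopping time of $X'$, and use it for both processes. The cost terms in (7) are equal. Optional sampling gives $ED_{t+\tau}\le ED_t$, that is,
$$E[\rho(X_t)-\rho(X_{t+\tau})]\ge E[\rho(X'_t)-\rho(X'_{t+\tau})]\qquad(t\ge0).$$
For each fixed path $\tilde X$, $\tau$ is a stopping time of $X$. So $\tau$ is a mixed rule for $X$. Integrating against $\kappa_\theta$ proves the monotonicity.

The definition of this mixed rule does not involve $x$. For the last assertion, take $\theta=w$ and $\tau$ optimal from $(u,y)$, and continue optimally after $T$ as in Lemma 6. ∎

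### 3.3 Dynamic programming

**Lemma 8.** *$V$ is Borel, and it is lower semicontinuous on $[0,\infty)\times(0,1]$. For every admissible $\sigma$,*
$$\sup_{\tau\ge\sigma}S(\tau)=S(\sigma)+E[V(\xi_\sigma);\sigma<\infty].\tag{8}$$
*This quantity is at most $V(\xi_0)$, with equality if $\sigma\le\tau_*$.*

*Proof.* Say that mixed rules $R_1,R_2,\dots$, depending measurably on the initial state, *exhaust* a Borel set of states if $V=\sup_iS(R_i)$ on it. Here inadmissible rules have saving $-\infty$. On such a set $V$ is Borel. Let $R^{(n)}$ choose the best among immediate stopping and those of $R_1,\dots,R_n$ with cost at most $n$. Then $0\le S(R^{(n)})\uparrow V$ on the set.

If $\xi_\sigma$ takes its values in such a set, then (8) holds. Indeed, "$\le$" follows from (5). For "$\ge$", use $R^{(n)}$ after $\sigma$ and let $n\to\infty$.

Lemma 6 gives one rule exhausting $\{x\le0\}$. For fixed $s$, the rules of Lemma 7 exhaust $\{s\}\times(0,1]$: let $y$ range over the rationals and the countably many discontinuities of the monotone function $V(s,y)/y$.

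For $u<s$ and $0<x<1$ define
$$\Lambda_s(u,x)=\int_{(0,1)}k_{s-u}(x,y)V(s,y)\,m(dy)-x\,(A(s)-A(u)).$$
We claim that
$$V(u,x)=\sup_{s>u,\ s\in\mathbb Q}\Lambda_s(u,x)^+.\tag{9}$$

Let $\sigma=(s-u)\wedge T$. Consider the rule that waits until $\sigma$, stops there if $\sigma=T$, and otherwise uses the rule $R^{(n)}$ for age $s$. Since $V(s,1)=0$, the limit of its saving as $n\to\infty$ is at least $\Lambda_s(u,x)$. This proves "$\ge$".

Conversely, suppose $V(u,x)>0$. By Blumenthal's law, $\tau_*>0$ a.s. Replacing $\tau_*$ by $\tau_*\vee\sigma$ raises the cost by at most $A(s)P_x(\tau_*<s-u)$ and does not lower the gain. So (5) gives
$$V(u,x)-A(s)P_x(\tau_*<s-u)\le\Gamma_x(s-u)+wP_x(T\le s-u)+\Lambda_s(u,x).$$
As $s\downarrow u$, both probabilities tend to $0$. So does $\Gamma_x(s-u)$, by left-continuity of $B$ and dominated convergence. This proves (9).

Each $\Lambda_s$ is lower semicontinuous, by (D2), Fatou's lemma and lower semicontinuity of $A$. Hence so is $V$; at $x=1$ this follows from $V\ge0=V(u,1)$. Finally, the countably many rules constructed above, together with immediate stopping, exhaust the whole state space. So (8) holds for every admissible $\sigma$. ∎

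### 3.4 Conclusion of the proof

Set $b(u)=\inf\{x\in(0,1]:V(u,x)=0\}$. By Lemmas 7 and 8, for $x>0$ we have $V(u,x)=0$ exactly when $x\ge b(u)$, and $b$ is lower semicontinuous.

**(a)** By (8), $V(\xi_{\tau_*})=0$ a.s. on $\{\tau_*<\infty\}$. Conversely, suppose $V(\xi_\sigma)=0$ on $\{\sigma<\infty\}$. Then (5) shows that $\sigma\wedge\tau_*$ is optimal, so $\tau_*\le\sigma$.

The path of $\xi$ is right-continuous, so this applies to the entry time of each closed set $\{(u,x):x\ge b(u)\vee n^{-1}\}$. Therefore $\tau_*\le\tau_b$.

If $w>0$, then $V(\xi_t)>0$ for all $t<\tau_b$, using Lemma 6 when $X_t\le0$. So $\tau_*=\tau_b$.

If $w=0$ and $x>0$, we also get $\tau_*\le T$, and the same reasoning gives $\tau_*=\tau_b\wedge T$. If $w=0$ and $x\le0$, then $\tau_b\wedge T=T$ is optimal by Lemma 6.

**(b)** The age enters (7) only through $A(u+\tau)-A(u)$. This is nondecreasing in $u$ for convex $A$, and nonincreasing for concave $A$. So $V(\cdot,x)$, and with it $b$, is nonincreasing in the first case and nondecreasing in the second.

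**(c)** Let $\pi_\delta=E_0X_{\sigma_\delta}=P_0(\gamma<\sigma_\delta)>0$. For $\theta\le\theta'$ we have $0\le F_{\theta'}-F_\theta\le(\theta'-\theta)(1-x)$. So $\Psi_\delta$ is nondecreasing and has Lipschitz constant $1-\pi_\delta$. By (8), $\Psi_\delta(w)\le w$, and hence $w_\delta\le w$. We may now assume $w>0$.

From the state $(0,0)$, let $\Delta=C(\tau_*\vee\sigma_\delta)-C(\tau_*)$. By (8) and the Lipschitz bound,
$$w-\Delta\le\Psi_\delta(w)\le w-\pi_\delta(w-w_\delta).$$
Thus $w-w_\delta\le\Delta/\pi_\delta$.

The extra cost arises only on $\{\gamma<\sigma_\delta\}$, where $\sigma_\delta=\gamma+\delta$. There it is at most $A(\delta)$, which gives $w-w_\delta\le A(\delta)$. If also $\tau_*>\gamma$, it is at most $A(\delta)-A(0+)$. The strong Markov property at the first zero at or after $\tau_*$ gives
$$P_0(\tau_*\le\gamma<\sigma_\delta)\le\pi_\delta\,P_0(\tau_*<\sigma_\delta).$$
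Hence
$$w-w_\delta\le A(\delta)-A(0+)+A(0+)P_0(\tau_*<\sigma_\delta).$$
The right side tends to $0$, because $\tau_*>0$ and $\sigma_\delta\downarrow0$ a.s. ∎

## 4. Proof of Proposition 2

**(i)** For $x<1$, $E_0B(\gamma)\ge P_0(T_x<\infty)E_xB(\gamma)$. So $E_0B(\gamma)<\infty$ makes $\Gamma_x$ bounded. Then (H) holds, and maximising $S_{0,x}$ is the same as minimising the expected loss.

Suppose $E_0B(\gamma)=\infty$. If $P_x(\tau<\zeta)>0$, then with positive probability $X$ visits $0$ at or after $\tau$. The strong Markov property at the first such visit gives infinite expected loss. Among times $\tau\ge\zeta$ the best is $\zeta$, since $\zeta\ge\gamma$.

**(ii)** Write increments of $A$ and $B$ as integrals of their derivatives, and condition at time $t$. This gives
$$\Gamma_x(\tau)=E_x\int_0^\tau j(X_t)\,dt,\qquad C_{u,x}(\tau)=E_{u,x}\int_0^\tau a(U_t)X_t^+\,dt.\tag{10}$$
For $x<y<1$ we have $j(y)=E_x[B'((\gamma-T_y)-);\gamma>T_y]$, so $j$ is nonincreasing.

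By (4), (H) implies that $V$ is finite. Conversely, let $V$ be finite. For $x<0$ the time $T$ has no cost, so $\Gamma_x(T)<\infty$. By (D1) and monotonicity, $j$ is finite and
$$\int_{(-\infty,y)}j\,dm<\infty\qquad(y<1).\tag{11}$$
Dominated convergence in the formula for $j(y)$ now shows that $j$ is right-continuous and $j(1-)=0$.

Choose $\alpha>0$ and $\beta$ with $A(t)\ge\alpha t-\beta$. Then $C_{0,x}(\tau)\ge\alpha E_x\int_0^\tau X_t^+dt-\beta$. Choose $y<1$ such that $j(x')\le\alpha x'/2$ for $x'\ge y$. Then
$$\Gamma_x(\tau)\le\tfrac12(C_{0,x}(\tau)+\beta)+E_x\int_0^\infty j(X_t)\mathbf 1\{X_t<y\}\,dt.$$
The last term is finite by (D1) and (11).

**(iii)** By subadditivity of $t^p$,
$$\Gamma_x(\tau)\le E_x(\tau\wedge\gamma)^p=E_x\int_0^\tau pt^{p-1}(1-X_t^+)\,dt,$$
$$C_{0,x}(\tau)\ge E_x[\tau^p-(\tau\wedge\gamma)^p]=E_x\int_0^\tau pt^{p-1}X_t^+\,dt.$$
Since $1-x^+\le x^+/2+\mathbf 1\{x<2/3\}$, we obtain
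$$\Gamma_x(\tau)\le\tfrac12C_{0,x}(\tau)+1+E_x\int_0^\infty\mathbf 1\{X_t<2/3\}\,dt.$$
The last term is finite by (D1). ∎

## 5. Proof of Theorem 3

By (10), $S(\tau)=E\int_0^\tau g(\xi_t)\,dt$. The function $g$ is nonincreasing and right-continuous in both variables. For $u>0$ it is strictly decreasing in $x\in(0,1]$. Also $j>0$ on $(-\infty,1)$.

### Part (a)

Suppose $g(u,x)>0$. For small $\delta$, the time $\delta\wedge T_{x+\delta}$ has positive saving, so $V(u,x)>0$. It follows that $w>0$, $b>0$ and $g(u,b(u))\le0$. Being nonincreasing and lower semicontinuous, $b$ is right-continuous. Thus $b\in\mathcal C$.

**Continuity.** We use a probabilistic form of the rectangle argument of [D]. Suppose $a$ is continuous at $u>0$ and $b(u)<y_1<x<y_2<b(u-)$. Then $g(u,y_1)<0$. So there is $\beta>0$ with $g\le-\beta$ on $[u-\delta,u]\times[y_1,y_2]$ for all small $\delta$. On these rectangles $V\le L:=V(0,y_1)/y_1$.

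Start at $(u-\delta,x)$, and let $\sigma$ be the exit time of $(y_1,y_2)$. Then $\sigma\wedge\delta\le\tau_b$, and $V(\xi_\delta)=0$ on $\{\sigma>\delta\}$. Lemma 8 gives
$$0\le V(u-\delta,x)\le-\beta\delta\,P_x(\sigma>\delta)+L\,P_x(\sigma\le\delta).$$
By (D3) the right side is negative for small $\delta$, a contradiction.

**The upper bound.** For $\alpha>0$, the left side of (1) is continuous in $r$ and starts at $0$. It first decreases and then strictly increases. So there is at most one root. If $m((0,1))=\infty$, the left side tends to infinity and a root exists. If $m((0,1))<\infty$, the exit time of $(0,1)$ is integrable, so the diffusion is explosive.

Suppose $r=r(\alpha)<1$, and put
$$f_\alpha(x)=\int_0^r(y-x)^+(\alpha y-j(y))\,m(dy),\qquad0\le x\le1.$$
Then $f_\alpha(0)=w$ and $f_\alpha=0$ on $[r,1]$. To the right of the sign change of $\alpha y-j(y)$, $f_\alpha$ is nonnegative. To the left it is concave. Hence $f_\alpha\ge0$.

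By the Itô–Tanaka and occupation formulas,
$$f_\alpha(X_{t\wedge T})+\int_0^{t\wedge T}(j(X_s)-\alpha X_s)\mathbf 1\{X_s<r\}\,ds\tag{12}$$
is a local martingale. It is a uniformly integrable martingale, because the time spent in $(0,r)$ is integrable.

Take $\alpha=a(u)$ and start at age $u$. Before $T$, $g(\xi_s)$ is at most the integrand in (12). Optional sampling gives $V(u,x)=F_w(u,x)\le f_\alpha(x)$. So $V(u,r)=0$, that is, $b(u)\le r$.

### Part (b)

Let $c\in\mathcal C$, with $y=c(u_0)<1$ for some $u_0$. Then
$$J_c=\int_0^\infty j(X_t)\mathbf 1\{X_t<c(U_t)\}\,dt$$
is integrable from every state. The part where $X_t<y$ is controlled by (11). On the remaining part $U_t<u_0$, so each excursion reaching $y$ contributes at most $j(0)u_0$. The number of such excursions has a geometric tail. Hence $I_c$ is well defined in $[-\infty,\infty)$.

**Existence.** If $b\equiv1$, then (2) is trivial. Otherwise we show that $V=I_b$, which implies (2). The argument is in the spirit of [J] and does not use smooth fit.

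We have $V=S(\tau_b)\le EJ_b$ from every state. By the strong Markov property, the variables $V(\xi_\sigma)$, for bounded stopping times $\sigma$, are uniformly integrable, and $EV(\xi_t)\to0$ as $t\to\infty$. Put
$$N_t=V(\xi_t)+\int_0^tg(\xi_s)\mathbf 1\{X_s<b(U_s)\}\,ds.$$
It suffices to show $EN_t=N_0$ for each $t$.

For bounded $\sigma$, $E\int_0^\sigma|g(\xi_s)|\,ds\le\Gamma(\sigma)+C(\sigma)<\infty$. Lemma 8, applied at $\sigma$ and at $\sigma\wedge\tau_b$, gives
$$E\int_0^\sigma g\,ds+EV(\xi_\sigma)\le V(\xi_0)\le E\int_0^{\sigma\wedge\tau_b}g\,ds+EV(\xi_\sigma).$$
Consequently
$$|EN_\sigma-N_0|\le E\int_0^\sigma|g(\xi_s)|\,ds.\tag{13}$$
The left side of (13) vanishes if $\sigma\le\tau_b$. It also vanishes if $X\ge b(U)$ throughout $[0,\sigma]$.

Fix $t$ and the initial age $u$. With $b(0-)=b(0)$, let
$$\Sigma=\{(v,y):0\le v\le u+t,\ b(v)\le y\le b(v-)\},$$
$$d_s=\min\{\operatorname{dist}(\xi_s,\Sigma),\ b(u+t)/2\}.$$
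The age jumps only when $X=0$, and $d$ is constant near such times. So $d$ is continuous.

Fix $0<\epsilon<b(u+t)/4$. Split $[0,t\wedge\zeta]$ at the alternating entry times of $\{d\le\epsilon\}$ and $\{d\ge2\epsilon\}$. This gives a.s. finitely many intervals, of two types.

* On the first type $d\ge\epsilon$, so $\xi$ stays on one side of the boundary. The increment of $N$ has conditional mean zero.
* On the second type $d\le2\epsilon$, and we apply (13) conditionally.

The process $N$ is constant after $\zeta$. Summing over the intervals and using uniform integrability,
$$|EN_t-N_0|\le E\int_0^{t\wedge\zeta}|g(\xi_s)|\mathbf 1\{d_s\le2\epsilon\}\,ds.\tag{14}$$

For all but countably many ages, the section of $\Sigma$ is a single point. Condition at a rational time lying in a positive excursion. For the rest of that excursion the age is a deterministic function of time. At each fixed later time the position has no atoms in $(0,1)$, by (D2) and the assumption on $m$. So $\xi$ a.s. spends zero time in $\Sigma$ before $\zeta$. Letting $\epsilon\downarrow0$ in (14) gives $EN_t=N_0$.

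**Uniqueness.** We adapt Peskir's scheme [P]. Let $c\in\mathcal C$ solve (2), with $c<1$ on $(0,\infty)$. All initial states below have $u>0$. For each stopping time $\sigma$,
$$I_c(\xi_0)=E\int_0^\sigma g(\xi_t)\mathbf 1\{X_t<c(U_t)\}\,dt+E[I_c(\xi_\sigma);\sigma<\infty].\tag{15}$$

*Step 1: $I_c(u,x)=0$ for $x\ge c(u)$.* Take $\sigma=\inf\{t:X_t\le c(u+t)\}$. The process $X_t-c(u+t)$ is right-continuous with only upward jumps. So on $\{\sigma<\infty\}$ we have $\sigma<T$ and $X_\sigma=c(U_\sigma)$. Apply (15) and (2).

*Step 2: $I_c\le V$.* Take $\sigma=\inf\{t:X_t\ge c(U_t)\}$. By (15) and Step 1, $I_c=\Gamma(\sigma)-C(\sigma)\le V$.

*Step 3: $c\le b$.* Suppose $c(u)>b(u)$. Start at $(u,c(u))$ and take $\sigma=\inf\{t:X_t\le b(u+t)\}$. As in Step 1, $X_\sigma=b(U_\sigma)$ on $\{\sigma<\infty\}$. So $I_c(\xi_\sigma)\le0$ by Step 2. Before $\sigma$ we have $g(\xi_t)<0$. By (D3) and right-continuity of $c$, with positive probability the process spends positive time below $c$ before $\sigma$. Then (15) gives $I_c(u,c(u))<0$, contradicting (2).

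*Step 4: $c\ge b$.* Suppose $c(u)<b(u)$, and start at $(u,c(u))$. By Steps 1 and 3, $I_c(\xi_{\tau_b})=0$ on $\{\tau_b<\infty\}$. Since $g\le0$ on and above $c$, (15) gives
$$0=E\int_0^{\tau_b}g(\xi_t)\mathbf 1\{X_t<c(U_t)\}\,dt\ge E\int_0^{\tau_b}g(\xi_t)\,dt=V(u,c(u))>0.$$
This is a contradiction, so $c=b$.

### Part (c)

As $\alpha\to\infty$, equation (1) has a root and $r(\alpha)\to0$. As $r\downarrow0$, $\int_0^ry^2\,m(dy)\sim m_0r^3/3$ and $\int_0^ryj(y)\,m(dy)\to0$. Therefore
$$r(\alpha)\sim\big(3w/(m_0\alpha)\big)^{1/3}.$$
Since $a(u)=pu^{p-1}$, part (a) gives the required upper bound.

The same asymptotics show that $\sup f_\alpha$ stays bounded. They also show that, for fixed $\beta\in(0,1)$,
$$f_\alpha(\beta r(\alpha))\to3w\int_\beta^1(y-\beta)y\,dy>0.$$

Now take $\alpha=a(u+1)$, $r=r(\alpha)$, $x=\beta r$ and $\sigma=T\wedge T_r$. Before $\sigma\wedge1$ we have $g(\xi_s)\ge j(X_s)-\alpha X_s$. Use the time $\sigma\wedge1$ in $F_w$, together with the martingale (12). This gives
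$$V(u,x)\ge f_\alpha(x)-P_x(\sigma>1)\sup f_\alpha.$$
Here $P_x(\sigma>1)\le E_x\sigma\le r\,m((0,r))\to0$. So $V(u,x)>0$ for all large $u$, that is, $b(u)>\beta\,r(a(u+1))$. Since $a(u+1)\sim a(u)$ and $\beta<1$ is arbitrary, the lower bound follows. ∎

## 6. Proof of Theorem 4

Call the event $\{\gamma-\eta\le\tau\le\gamma+\varepsilon\}$ a success. From $x\le0$, replacing $\tau$ by $\tau\vee T$ preserves success, so we may take $x=0$. Since $\sigma_\varepsilon\le\gamma+\varepsilon$, we may likewise assume $\tau\ge\sigma_\varepsilon$.

Condition at $\sigma_\varepsilon$, with $Z=y$. By Blumenthal's law, the remaining waiting time is either a.s. zero or a.s. positive.

* If it is zero, the success probability is $G(y)$.
* If it is positive, success requires a return to $0$, and waiting for that return preserves success. The best success probability is then $q(1-y)$, obtained by restarting optimally at the return.

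Choosing the better alternative gives (3). The right side of (3) is a contraction in $q$, because $E_0(1-Z)<1$. So the solution is unique.

Let $\mathcal A=\{G(Z)\ge q(1-Z)\}$. By the strong Markov property, the success probability $q'$ of the stated rule satisfies
$$q'=E_0[G(Z);\mathcal A]+q'E_0[1-Z;\mathcal A^c].$$
By (3), $q$ satisfies the same linear equation. Hence $q'=q$.

For the Bessel process, $X=1-z/Y$. Write $Y_{\sigma_\varepsilon}=z+h$. For Brownian motion started at $z$, the variable $h$ has density proportional to $he^{-h^2/2\varepsilon}$ and is independent of the path before that excursion [CJY]. Up to a finite stopping time, the Bessel law has density $Y/z$ with respect to the law of Brownian motion killed at $0$. So under the Bessel law $h$ has density proportional to $(z+h)he^{-h^2/2\varepsilon}$.

When $\eta=0$ we have $G(Z)=Z=h/(z+h)$. Equation (3) becomes $qE_0Z=E_0(Z-q(1-Z))^+$, that is,
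$$q\int_0^\infty h^2e^{-h^2/2\varepsilon}\,dh=\int_{qz}^\infty(h-qz)\,he^{-h^2/2\varepsilon}\,dh.$$
Integrating both sides by parts gives $q=\operatorname{erfc}(qz/\sqrt{2\varepsilon})$. The stopping condition $Z\ge q(1-Z)$ is $h\ge qz$. ∎
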